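\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title[Polynomial Diagrams and Linear Logic]
      {Polynomial Diagrams and Linear Logic:\\ a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\newcommand\CC{\mathbb{C}}
\newcommand\Set{\mathsf{Set}}
\newcommand\Span{\mathsf{Span}}
\newcommand\PE{\mathsf{PSim}}
\newcommand\PQ{\mathsf{PSim}_{\mathsf{Set}\sim}}
\newcommand\One{\mathbf{1}}
\newcommand\Bang{\mathord{!}}
\newcommand\Mf{\mathcal{M}_{\!f}}
\newcommand\id{\mathrm{id}}
\newcommand\der{\mathrm{der}}

\begin{document}

\begin{abstract}
  We give a short proof that Hyvernat's polynomial diagrams and simulations
  model intuitionistic linear logic. The exponential, which is the difficult
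  part of the original argument, is obtained from the universal property of
  the monoid of finite multisets, without equalizers or permutations. Like the
  original argument, this part identifies simulations that have isomorphic
  spans. We show that it has to: the stronger statement announced without
  this identification is false.
\end{abstract}

\maketitle

\section*{Introduction}

A polynomial diagram $I\leftarrow D\to A\to I$ describes a game, and a
simulation translates one game into another, a round at a time.
In~\cite{diagrams}, Hyvernat organizes the polynomial diagrams of a locally
cartesian closed category~$\CC$ and their simulations into a
category~$\PE_\CC$. He also considers the quotient~$\PQ$ of~$\PE_\Set$ in
which only the underlying span of a simulation is remembered. We give a
self-contained proof of his main result:
\begin{enumerate}
  \item $\PE_\CC$ is symmetric monoidal closed, for every~$\CC$
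    (Proposition~\ref{prop:smcc});
  \item $\PE_\Set$ has all small biproducts (Proposition~\ref{prop:plus});
  \item $\PQ$ inherits this structure and has free commutative comonoids,
    which lift the finite multiset comonad on spans
    (Proposition~\ref{prop:bang}).
\end{enumerate}
The free comonoids are announced for~$\PE_\Set$ itself
in~\cite[Proposition~3.2]{diagrams}, where the proof is written out for~$\PQ$
only. The announced version cannot be proved: in~$\PE_\Set$, a game with one
state and two moves has no free commutative comonoid at all
(Proposition~\ref{prop:no}).

Section~\ref{sec:prelim} fixes the language, section~\ref{sec:smcc} proves~(1)
and section~\ref{sec:set} proves~(2) and~(3). The counterexample comes last,
in section~\ref{sub:no}, and the proofs of (1)--(3) do not use it.

\subsection*{Related Works}

The categories and all the connectives are those of~\cite{diagrams};
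see~\cite{functors} for a version with polynomial functors. For~(1) and~(2) we
keep Hyvernat's ideas, and shorten their execution by working with elements
throughout. The real change concerns~(3). The original proof builds the
exponential from equalizers of tensor powers, in the manner of~\cite{MTT}. It
needs an appendix on coequalizers of spans, a lemma on pulling back
permutations and a ten-step construction of the mediating simulation. We
replace all of this by two observations. Whether a span carries a simulation
depends only on its support (Lemma~\ref{lem:support}); and a comonoid morphism
into multisets is an ordinary monoid homomorphism out of them
(Lemma~\ref{lem:span}).

Both observations have antecedents. The condition on supports is the notion of
simulation relation of~\cite{IS}, where equations are likewise checked after
forgetting the games. The second one is the transpose of the universal
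property of a polynomial algebra, expressed with the classical convolution
product~\cite{Sweedler}; the resulting exponential on matrices is that of the
weighted relational models~\cite{Lamarche,LMMP}. The closest recent work is by
Geoffroy, Tasson and Walch~\cite[Theorems~29 and~32]{GTW}, who reduce freeness
in web models to checking that a matrix of the form~\eqref{eq:dagger} below is
a morphism. Their criterion starts from a category already known to be a model
of linear logic, so that the comonad and its monoidal structure must be built
first. Here they are consequences. We use no theorem from these works.

\subsection*{Games and Simulations}

We call the elements of~$I$ \emph{states}. At a state~$i$, the first player
picks a \emph{move}~$a\in A(i)$, the second picks a \emph{counter
move}~$d\in D(a)$, and the game continues from the state~$nd$, where~$n$ is
the map $D\to I$. A simulation relates the states of two games by
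\emph{witnesses}. A witness sends moves forward and counter moves backward,
and then provides a witness for the two new states.


\section{Preliminaries, Spans and Comonoids}
\label{sec:prelim}

\subsection{Internal Language}

Let~$\CC$ be locally cartesian closed, with terminal object~$\One$. We reason
in its internal language, extensional dependent type
theory~\cite{Seely,Hofmann}. A map $X\to I$ is thus a family~$X(i)$,
substitution is pullback, and the two adjoints of pullback give dependent
pairs and dependent functions. A term is a map out of the iterated pullback
described by its variables, and its type records which squares commute.

\subsection{Spans and Matrices}

When working in~$\Set$ we use the axiom of choice and allow large collections
of morphisms, as does~\cite{diagrams}. Let~$\Span$ be the category of sets and
isomorphism classes of spans. Such a class is determined by the sizes of its
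fibers, so a morphism $I\to J$ is a matrix of cardinals~$R(i,j)$. The tensor
is the cartesian product on objects, and
\[
  (SR)(i,l)=\sum_j R(i,j)\,S(j,l),
  \qquad
  (R\otimes R')\big((i,i'),(j,j')\big)=R(i,j)\,R'(i',j').
\]

\subsection{Free Commutative Comonoids}
\label{sub:comonoids}

For a comonoid $(C,\delta_C,\varepsilon_C)$ in a symmetric monoidal category,
$\delta_C^k:C\to C^{\otimes k}$ is the iterated comultiplication, with
$\delta_C^0=\varepsilon_C$ and $\delta_C^1=\id$. A \emph{free commutative
comonoid} on~$P$ is a commutative comonoid~$E$ with a morphism $\der:E\to P$
having the following property: for each commutative comonoid~$C$ and each
$f:C\to P$, exactly one comonoid morphism $f^\dagger:C\to E$ satisfies
$\der\,f^\dagger=f$.

If every object has one, they form a comonad, which sends~$f$
to~$(f\,\der)^\dagger$ and has counit~$\der$ and
comultiplication~$\id^\dagger$. A symmetric monoidal closed category with
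finite products, finite coproducts and free commutative comonoids is a model
of intuitionistic linear logic in Lafont's sense~\cite{Lafont,Mellies}.


\section{Simulations: Multiplicative Structure}
\label{sec:smcc}

\subsection{Simulations}

A \emph{polynomial} is a diagram $I\xleftarrow{\,n\,}D\to A\to I$ in~$\CC$.
For a polynomial named~$P_k$, we always take $i_k\in I_k$, $a_k\in A_k(i_k)$
and $d_k\in D_k(a_k)$.

\begin{defi}\label{def:sim}
  A \emph{simulation} $P_1\to P_2$ is a span $I_1\leftarrow R\to I_2$ with
  three terms depending on a witness $r\in R(i_1,i_2)$:
  \[
    a_2=\alpha(r,a_1),\qquad
    d_1=\beta(r,a_1,d_2),\qquad
    r'=\gamma(r,a_1,d_2)\in R(nd_1,nd_2).
  \]
  The morphisms of~$\PE_\CC$ are the simulations, up to isomorphisms of spans
  that commute with $\alpha$, $\beta$ and~$\gamma$.
\end{defi}
Externally, $\alpha$ is a map $R\times_{I_1}A_1\to A_2$, while~$\beta$
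and~$\gamma$ are defined on the pullback of~$D_2$ along~$\alpha$. The types say
that~$\alpha$ lies over~$I_2$, $\beta$ over~$A_1$, and~$\gamma$ over~$I_1$
and~$I_2$. These are the two pullbacks and the four commuting squares
of~\cite[Definition~2.1]{diagrams}.

The identity simulation has the identity span and copies moves and counter
moves. A witness for the composite of $R:P_1\to P_2$ and $S:P_2\to P_3$ is a
pair~$(r,s)$ of witnesses with the same middle state. It acts by
\[
  a_1\overset{r}{\longmapsto}a_2\overset{s}{\longmapsto}a_3,
  \qquad
  d_3\overset{s}{\longmapsto}d_2\overset{r}{\longmapsto}d_1,
\]
and is succeeded by~$(r',s')$. This respects isomorphisms. Under either
bracketing, a triple~$(r,s,t)$ sends moves through $r,s,t$ and counter moves
through $t,s,r$, and is succeeded by~$(r',s',t')$. So composition is
associative, and the unit laws hold because copying changes nothing.

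\subsection{Tensor and Linear Arrow}

\begin{defi}
  The polynomial $P_1\otimes P_2$ is the componentwise product of the two
  diagrams, and~$\One$ is the diagram of terminal objects.
  The polynomial $P_2\multimap P_3$ has
  \begin{itemize}
    \item as states, the pairs $(i_2,i_3)$;
    \item as moves, the pairs $(f,\varphi)$ with $f:A_2(i_2)\to A_3(i_3)$ and
      $\varphi\in\prod_{a_2}\big(D_3(fa_2)\to D_2(a_2)\big)$;
    \item as counter moves, the pairs $(a_2,d_3)$ with $d_3\in D_3(fa_2)$,
      leading to the state $\big(n\varphi(a_2,d_3),nd_3\big)$.
  \end{itemize}
\end{defi}

\begin{prop}\label{prop:smcc}
  These operations make~$\PE_\CC$ symmetric monoidal closed: we have
  \[
    \PE_\CC[P_1\otimes P_2,\,P_3]\ \cong\ \PE_\CC[P_1,\,P_2\multimap P_3],
  \]
  naturally in the three polynomials.
\end{prop}

\begin{proof}
  A witness of~$R\otimes S$ is a pair of witnesses, each acting on its own
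  component. This is functorial, since composites are then computed in each
  component separately. An isomorphism of diagrams gives a simulation, which
  transports moves along it and counter moves along its inverse. This
  assignment preserves composition and~$\otimes$, so the associativity, unit
  and symmetry isomorphisms of~$\times$ give coherent isomorphisms
  in~$\PE_\CC$. Composing with one of them only rearranges tuples of states,
  moves and counter moves; rearranging the tuples of witnesses in the same way
  proves naturality.

  A simulation $P_1\otimes P_2\to P_3$ is a family $R(i_1,i_2,i_3)$ with four
  terms
  \begin{align*}
    a_3&=\alpha(r,a_1,a_2), & d_1&=\beta_1(r,a_1,a_2,d_3),\\
    d_2&=\beta_2(r,a_1,a_2,d_3), &
    r'&=\gamma(r,a_1,a_2,d_3)\in R(nd_1,nd_2,nd_3).
  \end{align*}
  By currying, the left column amounts to a move
  \[
    (f,\varphi)=\big(\alpha(r,a_1,-),\ \beta_2(r,a_1,-,-)\big)
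  \]
  of~$P_2\multimap P_3$. The right column answers a counter move~$(a_2,d_3)$
  to it. The same data therefore describe a simulation
  $P_1\to(P_2\multimap P_3)$, and in both readings an isomorphism is an
  isomorphism of families commuting with the four terms.

  In both readings, precomposition with a simulation $P_0\to P_1$ supplies
  the argument~$a_1$ and consumes the result~$d_1$, by the same formulas. The
  bijection is thus natural in~$P_1$. The Yoneda lemma then extends~$\multimap$
  to a functor for which it is also natural in~$P_2$ and~$P_3$.
\end{proof}


\section{Additives and Exponentials}
\label{sec:set}

From here on $\CC=\Set$, and $U:\PE_\Set\to\Span$ is the symmetric monoidal
functor that keeps only states and spans.

\subsection{Biproducts}

\begin{prop}\label{prop:plus}
  The componentwise disjoint union $\bigoplus_{k\in K}P_k$ of a small family
  of polynomials is its product and its coproduct in~$\PE_\Set$. In
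  particular, the empty polynomial is a zero object.
\end{prop}

\begin{proof}
  A round that starts in~$P_k$ ends in~$P_k$. So the witnesses of a simulation
  from $\bigoplus_kP_k$ to~$Q$ split according to~$k$ into parts stable
  under~$\gamma$, and the simulation is just a family of simulations
  $P_k\to Q$. Isomorphisms split in the same way, and the splitting commutes
  with composition on the side of~$Q$. The same argument applies to
  simulations from~$Q$ to~$\bigoplus_kP_k$.
\end{proof}
The projections~$p_k$ and injections~$\iota_k$ are copies of the identity
of~$P_k$. We write $R+S$ for the disjoint union of two parallel simulations.

\subsection{Exponentials}

The category~$\PQ$ is obtained by identifying parallel simulations with the
same image under~$U$. Its morphisms are thus the matrices that carry some
simulation. It is symmetric monoidal closed and has small biproducts: the
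functor~$U$ preserves composition and~$\otimes$, and the bijections of
Propositions~\ref{prop:smcc} and~\ref{prop:plus} only reindex the entries of
the matrices.

\begin{lem}\label{lem:support}
  A matrix $R:I_1\to I_2$ is a morphism $P_1\to P_2$ of~$\PQ$ if and only if
  \begin{equation}\label{eq:sim}
    R(i_1,i_2)\neq0
    \quad\Longrightarrow\quad
    \forall a_1\ \exists a_2\ \forall d_2\ \exists d_1\quad
    R(nd_1,nd_2)\neq0 .
  \end{equation}
\end{lem}

\begin{proof}
  The terms $\alpha,\beta,\gamma$ of a simulation prove~\eqref{eq:sim}.
  Conversely, \eqref{eq:sim} lets us choose such terms on any span with
  matrix~$R$.
\end{proof}

Let $(\Mf(I),+,0)$ be the free commutative monoid on~$I$, made of the finite
multisets, and let~$[\vec\imath\,]$ be the multiset of a
word~$\vec\imath\in I^k$. Define matrices~$\varepsilon$, $\delta$ and~$\der$
from~$\Mf(I)$ to $\One$, $\Mf(I)\times\Mf(I)$ and~$I$ by
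\[
  \varepsilon(0,\star)=1,\qquad
  \delta\big(m+m',(m,m')\big)=1,\qquad
  \der([i],i)=1,
\]
all other entries being zero.

\begin{lem}\label{lem:span}
  These matrices make~$\Mf(I)$ the free commutative comonoid on~$I$
  in~$\Span$. For $f:C\to I$ and every word $\vec\imath\in I^k$, we have
  \begin{equation}\label{eq:dagger}
    f^\dagger\big(c,[\vec\imath\,]\big)
    =\big(f^{\otimes k}\delta_C^k\big)(c,\vec\imath\,).
  \end{equation}
\end{lem}

\begin{proof}
  The matrices~$\varepsilon$ and~$\delta$ are the transposed graphs of~$0$
  and~$+$, so their laws are the transposed laws of a commutative monoid.

  Let~$C$ be a commutative comonoid. By the comonoid laws, the morphisms
  $C\to\One$ form a commutative monoid for the product
  $u*v=(u\otimes v)\delta_C$, with unit~$\varepsilon_C$. A matrix
  $g:C\to\Mf(I)$ is the family of its columns $g_m:C\to\One$. Read column by
  column, the equations $\varepsilon g=\varepsilon_C$,
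  $\delta g=(g\otimes g)\delta_C$ and $\der\,g=f$ are
  \[
    g_0=\varepsilon_C,\qquad g_{m+m'}=g_m*g_{m'},\qquad g_{[i]}=f_i .
  \]
  They say that $m\mapsto g_m$ is a monoid homomorphism extending
  $i\mapsto f_i$. There is exactly one, and it sends $[i_1,\dots,i_k]$ to
  $f_{i_1}*\dots*f_{i_k}=(f_{i_1}\otimes\dots\otimes f_{i_k})\delta_C^k$. This
  is~\eqref{eq:dagger}.
\end{proof}

\begin{defi}
  The polynomial~$\Bang P$ is $\Mf(I)\leftarrow D^*\to A^*\to\Mf(I)$. That is,
  a move at~$m$ is a move~$\vec a$ of some~$P^{\otimes k}$ at a
  state~$\vec\imath$ with $[\vec\imath\,]=m$. It has the same counter
  moves~$\vec d$ as in~$P^{\otimes k}$, and the next state is~$[n\vec d\,]$.
\end{defi}

\begin{prop}\label{prop:bang}
  In~$\PQ$, the polynomial~$\Bang P$ is the free commutative comonoid on~$P$,
  and the resulting comonad lifts the one on~$\Span$. Hence~$\PQ$ is a model
  of intuitionistic linear logic.
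\end{prop}

\begin{proof}
  Let~$C$ be a commutative comonoid and $f:C\to P$ a morphism in~$\PQ$.
  Morphisms are matrices, so Lemma~\ref{lem:span} provides all the required
  equations, as well as uniqueness. It remains to check~\eqref{eq:sim} for
  $\varepsilon$, $\der$, $\delta$ and~$f^\dagger$.

  For~$\varepsilon$ and~$\der$, copy the move and the counter move, which are
  words of length~$0$ and~$1$ respectively. For~$\delta$, split a move
  at~$m+m'$ into two complementary subwords, one a move at~$m$ and the other a
  move at~$m'$. Given counter moves to both, put their letters back in the
  original positions. The state reached is the sum of the two states reached
  by the subwords.

  Finally, suppose $f^\dagger(c,[\vec\imath\,])\neq0$ with
  $\vec\imath\in I^k$. The matrix $F=f^{\otimes k}\delta_C^k$ is a morphism
  $C\to P^{\otimes k}$, and $F(c,\vec\imath\,)\neq0$ by~\eqref{eq:dagger}. So
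  for each move~$b$ at~$c$ there is a move~$\vec a$ at~$\vec\imath$ such that,
  for each counter move~$\vec d$ to~$\vec a$, some counter move~$e$ to~$b$
  satisfies
  \[
    0\ \neq\ F(ne,n\vec d\,)\ =\ f^\dagger\big(ne,[n\vec d\,]\big).
  \]
  As~$\vec a$ is also a move of~$\Bang P$ at~$[\vec\imath\,]$, this
  is~\eqref{eq:sim} for~$f^\dagger$.

  The comonads of~$\PQ$ and~$\Span$ are both defined from~$\der$ and~$\dagger$
  (section~\ref{sub:comonoids}), so they are given by the same matrices.
\end{proof}

\subsection{Failure Before the Quotient}
\label{sub:no}

Let~$B$ be the polynomial with one state and two moves~$0$ and~$1$, each with
a single counter move. For $t=0,1$, let $x_t:\One\to B$ be the simulation with
one witness, which plays~$t$. Put $x=x_0+x_1$.

\begin{prop}\label{prop:no}
  There is no free commutative comonoid on~$B$ in~$\PE_\Set$.
\end{prop}

The obstruction is that a single witness cannot order two different moves
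symmetrically.

\begin{lem}\label{lem:two}
  In~$\PE_\Set$, let~$E$ be a commutative comonoid, let $\der:E\to B$ be any
  morphism and put $q=(\der\otimes\der)\delta_E$. If $g:\One\to E$ satisfies
  $qg=x\otimes x$, then at some state of~$E$, the simulation~$g$ has a witness
  and~$q$ has at least two.
\end{lem}

\begin{proof}
  Some witness~$(r,s)$ of~$qg$ plays~$(0,1)$. This means that~$r$ plays a
  move~$b$ at a state~$z$ of~$E$, and that~$s$ sends~$b$ to~$(0,1)$.
  Commutativity gives $\sigma q=q$, where~$\sigma$ is the symmetry
  of~$B\otimes B$. Since isomorphisms of simulations commute with~$\alpha$,
  some witness of~$q$ at~$z$ sends~$b$ to~$(1,0)$. It differs from~$s$.
\end{proof}

This already excludes any lifting of the free comonoid of~$\Span$: there, $q$
has a single witness, while $g=x^\dagger$ would satisfy $qg=x\otimes x$. The
remaining candidates are excluded by counting witnesses.

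\begin{proof}[Proof of Proposition~\ref{prop:no}]
  Suppose that $(E,\der)$ is free on~$B$, and define~$q$ as above. Let~$Z$
  have one state and no move, so that a simulation out of~$Z$ is a bare span.
  If $h:Z\to\One$ has one witness, then $xh=x_0(h+h)$, as both sides have two.

  For $X=\One$ or~$Z$, make $TX=\bigoplus_{k\geq0}X^{\otimes k}$ a comonoid
  with counit~$p_0$ and with $(p_k\otimes p_l)\delta=p_{k+l}$. This
  defines~$\delta$ because
  $TX\otimes TX\cong\bigoplus_{k,l}X^{\otimes k}\otimes X^{\otimes l}$, and
  the laws are those of addition. It is commutative because permuting the
  factors of~$X^{\otimes k}$ does nothing. Each $u:Z\to\One$ gives a comonoid
  morphism $Tu=\bigoplus_ku^{\otimes k}$.

  For $f:X\to B$, put $\overline f=(fp_1)^\dagger\iota_2:X\otimes X\to E$.
  Then
  \[
    q\overline f=(fp_1\otimes fp_1)\,\delta\,\iota_2=f\otimes f .
  \]
  When $X=\One$, uniqueness gives $(fup_1)^\dagger=(fp_1)^\dagger\,Tu$, and so
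  $\overline{fu}=\overline f\,(u\otimes u)$. Applying this to both sides of
  $xh=x_0(h+h)$ and counting witnesses, we get
  $U\overline x=4\,U\overline{x_0}$. Thus~$\overline x$ and~$\overline{x_0}$
  have witnesses at the same states of~$E$. At each of these states~$q$ has at
  most one witness, because $q\overline{x_0}=x_0\otimes x_0$ has only one in
  all. This contradicts Lemma~\ref{lem:two} for $g=\overline x$.
\end{proof}


\section*{Concluding Remarks}

\subsection*{Intermediate Quotients}

No finer quotient than~$\PQ$ would do for this exponential. Make~$\delta$
and~$\der$ into simulations as in the proof of Proposition~\ref{prop:bang},
with any choice of splittings. Let~$\approx$ be a congruence on~$\PE_\Set$,
compatible with~$\otimes$, modulo which~$\Bang B$ is commutative. Let
$y:\One\to\Bang B$ have one witness, playing the word~$01$. Then~$qy$
and~$\sigma qy$ are $x_0\otimes x_1$ and $x_1\otimes x_0$ in some order, so
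these are identified. Discarding the second factor with the one-witness
simulation $B\to\One$ gives $x_0\approx x_1$.

Now let $R_0,R_1:P\to Q$ be simulations on the same span. On this span, let
$S:B\otimes P\to Q$ act as~$R_t$ whenever the move in~$B$ is~$t$. Then
$R_t=S(x_t\otimes\id)$, and hence $R_0\approx R_1$.

\subsection*{Other Exponentials}

Proposition~\ref{prop:no} concerns free exponentials, which are the ones
considered in~\cite{diagrams}. We do not know whether~$\PE_\Set$ has an
exponential modality that is not free.


\end{document}
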